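\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\es}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\rr}{\mathbb R}
\newcommand{\pp}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\uu}{\mathfrak u}
\newcommand{\vv}{\mathfrak v}
\newcommand{\ww}{\mathfrak w}
\newcommand{\zz}{\mathfrak z}
\newcommand{\UU}{\mathfrak U}
\newcommand{\E}{\mathfrak E}
\newcommand{\II}{\mathfrak I}
\newcommand{\h}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\Q}{\mathcal Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\ees}{\mathcal E}
\newcommand{\vvv}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}
\DeclareMathOperator{\dist}{dist}
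\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mt}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Large deviations for stationary measures of the stochastic wave equation with arbitrary external force and up to quintic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
$$
\p_t^2u+\gamma\p_tu-\Delta u+f(u)=h(x)+\sqrt\es\,\vartheta(t,x)
$$
in a smooth bounded domain $D\subset\rr^3$ with the Dirichlet condition. We prove that its stationary measures obey a large deviations principle as $\es\to0$, for \emph{every} $h\in L^2(D)$. The nonlinearity is smooth and dissipative, and is either energy-subcritical or defocusing quintic. The white-in-time noise $\vartheta$ needs to act on finitely many modes only. The limiting equation may have infinitely many equilibria, and the rate function is a limit of Freidlin--Wentzell graph formulas. The proof has two main ingredients. One is a Sard-type property of the quasipotential on the set of equilibria. The other is a bound, in terms of the energy alone, on the Strichartz norm of quintic waves in a bounded domain.
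\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $D\subset\rr^3$ be a bounded domain with smooth boundary and let $\gamma>0$. This paper concerns the small noise behaviour of the stationary measures $\mu^\es$ of the equation
\be\label{main}
\p_t^2u+\gamma\p_tu-\Delta u+f(u)=h(x)+\sqrt\es\,\vartheta(t,x),\qquad u|_{\p D}=0,
\ee
in the phase space $\h=H^1_0(D)\times L^2(D)$. The noise is
\be\label{noise}
\vartheta(t,x)=\sum_{j\ge1}b_j\dot\beta_j(t)e_j(x),\qquad b_j\ge0,\qquad \sum_{j\ge1}b_j^2<\infty .
\ee
The $\beta_j$ are independent standard Brownian motions, and the $e_j$ form an orthonormal basis of Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$.

Martirosyan \cite{M17} proved the large deviations principle (LDP) for $(\mu^\es)$ under three restrictions. First, the equation with $\es=0$ must have finitely many equilibria, which is the case for generic $h\in H^1_0(D)$. Second, $f$ must grow more slowly than a cubic. Third, all the $b_j$ must be positive, with $\sum\lambda_jb_j^2<\infty$. For smooth $f$ we remove the first restriction. We also replace the second by energy-critical growth, and the third by a condition on finitely many modes.

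\begin{mt}
Let $f\in C^\infty(\rr)$ satisfy the growth and dissipativity conditions \eqref{growth}--\eqref{diss}, and let $h\in L^2(D)$. There is an integer $N=N(D,f,h)$ with the following property. If $b_j>0$ for $j\le N$, then \eqref{main} has a stationary measure for each $\es\in(0,1]$, and there is a function $\vvv:\h\to[0,\infty]$ with compact level sets such that any family $(\mu^\es)$ of stationary measures satisfies
$$
-\inf_{\operatorname{int}\Gamma}\vvv\le\liminf_{\es\to0}\es\ln\mu^\es(\Gamma)\le\limsup_{\es\to0}\es\ln\mu^\es(\Gamma)\le-\inf_{\overline\Gamma}\vvv
$$
for all Borel sets $\Gamma\subset\h$. If $f'\ge-K$, it is enough that $b_j>0$ whenever $\lambda_j\le K$.
\end{mt}

For example, let $D$ be a ball, $h=0$, and $f(u)=u^3-\lambda u$ or $u^5-\lambda u$ with $\lambda>\lambda_2$. The odd extension of the positive equilibrium in a half-ball is a non-radial equilibrium, and its rotations form a continuum. The theorem applies as soon as the modes with $\lambda_j\le\lambda$ are forced.

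Our full result, Theorem \ref{thm}, identifies $\vvv$ and its zero set. It also covers $f\in C^k$, $k\ge1$, provided that at most countably many equilibria have a linearisation with kernel of dimension greater than $k+1$. In particular it contains the LDP of \cite{M17}. We do not know whether this proviso can be dropped, so the case of an arbitrary $h$ together with an arbitrary $f$ of class $C^2$ remains open.

\medskip
We now describe earlier work. For diffusions with finitely many classes of recurrent points, the LDP for stationary measures is due to Freidlin and Wentzell \cite{FW}; see \cite{GH} for a recent treatment by weak KAM theory. Puhalskii \cite{Puh} gave another proof, based on compactness and on the balance of probability fluxes across cuts. It allows a locally finite set of equilibria. It also assumes that any two nearby points can be joined at small cost, a property that is not available for \eqref{main}.

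For stochastic PDEs the subject begins with Sowers \cite{Sow} and Cerrai and R\"ockner \cite{CR}, who treated reaction--diffusion equations with one equilibrium. Later results include \cite{BC,LTZ,BFZ} and, for dispersive equations with random kicks and a stable steady state, \cite{CSX}. Upper bounds in the presence of a nontrivial attractor are proved in \cite{M18,LLSW}, and the second of these papers allows degenerate noise. We know of no earlier full LDP for the stationary measures of a wave equation that goes beyond finitely many equilibria.

The quintic case raises a separate, deterministic problem. Burq, Lebeau and Planchon \cite{BLP} proved global existence for the defocusing quintic equation in a bounded domain, but their argument does not bound the Strichartz norm by a function of the energy. Such a bound is known in $\rr^3$ \cite{BG,Nak,Tao} and on the torus \cite{SZ}. Its absence in bounded domains is a recognised obstacle in the theory of attractors \cite{KSZ,SZ,CLSZ}, and we have not found a proof in the literature. We give one in Theorem \ref{ets}.

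\medskip
The proof of the LDP runs as follows. Exponential tightness gives an LDP along subsequences. Following the idea of \cite{Puh}, we show that every limiting rate function is determined by its values on the equilibria and satisfies a balance relation across every cut of that set. In place of local controllability we use the joint lower semicontinuity of the quasipotential. This comes from a feedback on the low modes, as in \cite{M17}, but we switch the feedback on only near the equilibria. That is why $N$ does not depend on the energy level.

With infinitely many equilibria, the balance relations determine the rate function only up to an error. The error is controlled by the one-dimensional Hausdorff content of the set of equilibria, with distances measured by the quasipotential. We prove that this content is zero. The statement is an analogue of results on the Mather quotient by Fathi, Figalli and Rifford \cite{FFR} and Sorrentino \cite{Sor}, and it rests on a lemma of A.~P.~Morse \cite{Morse}. The estimate that makes the lemma applicable comes from a quasi-static deformation, in the spirit of Coron and Tr\'elat \cite{CT}.

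\medskip
Section \ref{s1} contains the precise statements and reduces Theorem \ref{thm} to three propositions, which are proved in Sections \ref{s2}--\ref{s4}. Section \ref{s5} proves the Strichartz bound and is independent of the rest. The appendix uses that bound to treat the Cauchy problem.

\section{Main result and scheme of its proof}\label{s1}

\subsection{Large deviations: standard facts}\label{ld}

A rate function on a Polish space is a map into $[0,\infty]$ with compact level sets. Probability measures $\mathfrak m^\es$ satisfy the LDP with a given rate function if the inequalities of the Main Theorem hold for them; $\es$ may be restricted to a sequence. The rate function is then unique and has minimum zero. We use three known facts.

\begin{itemize}
\item[(L1)] Let $\es_n\to0$. Suppose that for all $M,\delta>0$ there is a finite union $O$ of balls of radius $\delta$ with $\limsup\es_n\ln\mathfrak m^{\es_n}(O^c)\le-M$. Then the sequence is exponentially tight, and a subsequence satisfies the LDP with some rate function \cite[Chapter 3]{FK}.
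\item[(L2)] If two sequences satisfy the LDP, so do their products, with the sum of the rate functions. The contraction principle applies to any map that is continuous on an open set of full measure outside which the rate function is infinite \cite[Sections 4.1--4.2]{DZ}.
\item[(L3)] If $Z$ is a centred Gaussian element of a separable Banach space, then $\sqrt\es Z$ satisfies the LDP. The rate function is half the squared Cameron--Martin norm \cite[Section 4.9]{Bog}.
\end{itemize}

\subsection{Main result}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(D)$, and $\|\cdot\|_q$ for the norm of $L^q(D)$. For $\uu=[u_1,u_2]\in\h$ we put $|\uu|^2=\|\nabla u_1\|^2+\|u_2\|^2$. Given a compact interval $I$, let $\X(I)$ be the separable Banach space of those $\uu\in C(I;\h)$ for which $u_1\in L^4(I;L^{12})$, and let $\X_T=\X([0,T])$. Solutions are always understood in this class.

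Throughout the paper $h\in L^2(D)$, the noise is as in \eqref{noise}, and $f\in C^1(\rr)$ satisfies
\be\label{growth}
f(u)=au^5+f_1(u),\qquad a\ge0,\qquad |f_1'(u)|\le C(1+|u|^\rho),\quad 0\le\rho<4,
\ee
\be\label{diss}
F(u)\ge-\nu u^2-C,\qquad uf(u)-F(u)\ge-\nu u^2-C,\qquad 0\le\nu<\lambda_1/2,
\ee
where $F(u)=\int_0^uf$. When $a>0$, condition \eqref{diss} is automatic and $f'$ is bounded below.

Let $S^\ph(t;\vv)$ be the solution $[u,\dot u]$, issued from $\vv\in\h$, of the controlled equation
\be\label{control}
\p_t^2u+\gamma\p_tu-\Delta u+f(u)=h+\ph .
\ee
Let $\E\subset\h$ be the set of equilibria, that is, of time-independent solutions with $\ph=0$. We use the quasipotential of \cite{M17}:
\begin{gather*}
J_T(\ph)=\frac12\int_0^T\sum_j b_j^{-2}(\ph(t),e_j)^2\dd t,\\
V(\uu,\vv)=\lim_{\eta\to0}\ \inf\{J_T(\ph):T>0,\ |S^\ph(T;\uu)-\vv|<\eta\},
\end{gather*}
with the conventions $0/0=0$ and $c/0=\infty$ for $c>0$. Note that $\|\ph\|^2_{L^2(0,T;L^2)}\le CJ_T(\ph)$. For sets we put
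$$
V(A,A')=\inf_{A\times A'}V,\qquad d(A)=\sup_{A\times A}V .
$$

By a \emph{partition} we mean a finite family $\Pi=\{A_1,\dots,A_\ell\}$ of disjoint nonempty compact sets with union $\E$. Its \emph{size} is $|\Pi|=\sum_id(A_i)$. Let $G_\ell(i)$ be the set of oriented graphs on $\{1,\dots,\ell\}$ in which no arrow leaves $i$, exactly one arrow leaves each other vertex, and there are no cycles.\footnote{These are all the $\{i\}$-graphs of \cite[Chapter 6]{FW}, and not only the chains displayed in the arXiv version of \cite{M17}.} Define
\begin{gather*}
W(i)=\min_{\mathfrak g\in G_\ell(i)}\sum_{(m\to n)\in\mathfrak g}V(A_m,A_n),\\
\vvv_\Pi(\vv)=\min_i\,[W(i)+V(A_i,\{\vv\})]-\min_iW(i).
\end{gather*}
Our last hypothesis is the following.
\begin{itemize}
\item[(S)] For some integer $k\ge1$ we have $f\in C^k(\rr)$, and the Dirichlet operator $-\Delta+f'(u)$ has a kernel of dimension greater than $k+1$ for at most countably many $[u,0]\in\E$.
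\end{itemize}
The integer $N$ below is constructed in Lemma \ref{red}. It depends only on $D$, $f$ and $h$. If $f'\ge-K$ with $K\ge0$, it can be taken to be the number of eigenvalues $\lambda_j\le K$. All the kernels in (S) have dimension at most $N$. Hence (S) holds for every $h$ if $f\in C^\infty$. It also holds whenever $\E$ is finite or countable.

\begin{theorem}\label{thm}
Assume \eqref{growth}, \eqref{diss}, {\rm(S)}, and $b_j>0$ for $j\le N$. Then stationary measures of \eqref{main} exist for all $\es\in(0,1]$, and there is a rate function $\vvv$ with the following properties.
\begin{itemize}
\item[\rm(i)] Every family $(\mu^\es)$ of stationary measures satisfies the LDP in $\h$ with rate function $\vvv$.
\item[\rm(ii)] There are partitions of arbitrarily small size, and every partition satisfies $\vvv_\Pi-2|\Pi|\le\vvv\le\vvv_\Pi+2|\Pi|$.
\item[\rm(iii)] The set $\{\vvv=0\}$ consists of equilibria and is Lyapunov stable for the flow $S^0$.
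\end{itemize}
\end{theorem}

If $\E$ is finite, the partition into points has size zero. Then (ii) is the classical graph formula, and (iii) says that $\vvv$ vanishes only at stable equilibria. Some condition on the noise is necessary: if $\vartheta=0$ and there are two equilibria, $\mu^\es$ can alternate between two Dirac masses.

The quintic case depends on the next result.

\begin{theorem}\label{ets}
For every $E>0$ there is a constant $C(E,D)$ such that any solution $\uu=[u,\dot u]\in\X_1$ of
\be\label{quintic}
\p_t^2u-\Delta u+u^5=0,\qquad u|_{\p D}=0,
\ee
with $\int_D(\frac12\dot u^2+\frac12|\nabla u|^2+\frac16u^6)\dd x\le E$ satisfies $\|\uu\|_{\X_1}\le C(E,D)$.
\end{theorem}

\subsection{Scheme of the proof}

From now on $b_j>0$ for $j\le N$. The existence of stationary measures is part of Proposition \ref{stoch}. We state three propositions and deduce the rest of Theorem \ref{thm} from them. Only the second one uses (S).

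\begin{proposition}\label{pV}
The set $\E$ is nonempty and compact. The function $V$ is lower semicontinuous on $\h\times\h$ and satisfies the triangle inequality. Moreover, $V(\uu,\vv)\le C|\uu-\vv|^2$ for $\uu,\vv\in\E$.
\end{proposition}

\begin{proposition}\label{pSard}
Under {\rm(S)} there are partitions of arbitrarily small size.
\end{proposition}

\begin{proposition}\label{pLim}
Every sequence $\es_n\to0$ has a subsequence along which $\mu^{\es_n}$ satisfies the LDP. Any rate function $\II$ obtained in this way satisfies
\be\label{repr}
\II(\vv)=\min_{\uu\in\E}\,[\II(\uu)+V(\uu,\vv)],\qquad \vv\in\h .
\ee
Moreover, for every partition $\{A,A'\}$ into two sets,
\be\label{balance}
\Phi(A,A')=\Phi(A',A),\quad\text{where }\ \Phi(A,A')=\min_{\uu\in A,\,\vv\in A'}[\II(\uu)+V(\uu,\vv)].
\ee
\end{proposition}

\step{Identification of the rate function.}
Let $\II$ be as in Proposition \ref{pLim} and let $\Pi$ be a partition. By \eqref{repr} and Proposition \ref{pV}, $\II$ is finite on $\E$ and $\min_\E\II=0$. Put $\II_m=\min_{A_m}\II$ and $c_{mn}=\Phi(A_m,A_n)$. By \eqref{repr} we have $\II\le\II_m+d(A_m)$ on $A_m$. Hence
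\be\label{cmn}
0\le c_{mn}-\II_m-V(A_m,A_n)\le d(A_m).
\ee

We claim that $w(i)=\min_{\mathfrak g\in G_\ell(i)}\sum_{(m\to n)\in\mathfrak g}c_{mn}$ does not depend on $i$. Suppose that the set $\Sigma$ of minimisers of $w$ is not all of $\{1,\dots,\ell\}$. Choose $i\in\Sigma$ and $j\notin\Sigma$ with $c_{ij}$ as small as possible, and take an optimal graph in $G_\ell(i)$. Its path from $j$ to $i$ contains an arrow $m\to n$ with $m\notin\Sigma$ and $n\in\Sigma$. Applying \eqref{balance} to $A=\bigcup_{l\in\Sigma}A_l$ gives $c_{mn}\ge c_{ij}$. Replace the arrow $m\to n$ by $i\to j$. The result is a graph in $G_\ell(m)$ of weight at most $w(i)$. This contradicts $m\notin\Sigma$ and proves the claim.

Let $c=w-\sum_m\II_m$. Summing \eqref{cmn} over the arrows of a graph, we find
$$
c-|\Pi|\le W(i)-\II_i\le c\qquad\text{for all }i.
$$
As $\min_i\II_i=0$, the number $\min W$ also lies in $[c-|\Pi|,c]$. Thus $W(i)-\min W$ differs from $\II_i$ by at most $|\Pi|$. By \eqref{repr}, $\II(\vv)$ differs from $\min_i[\II_i+V(A_i,\{\vv\})]$ by at most $|\Pi|$. Therefore
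\be\label{approx}
\vvv_\Pi-2|\Pi|\le\II\le\vvv_\Pi+2|\Pi| .
\ee

\step{Derivation of the LDP.}
The function $\vvv_\Pi$ depends neither on the measures nor on the subsequence. By \eqref{approx} and Proposition \ref{pSard}, all the functions $\II$ coincide with a single function $\vvv$. Every sequence $\es_n\to0$ has a subsequence along which the LDP holds with this $\vvv$. This proves (i) and (ii).

\step{The zero set.}
The energy $\ees(\uu)=\frac12|\uu|^2+\int_DF(u_1)\dd x-(h,u_1)$ is continuous on $\h$. Along solutions of \eqref{control} it satisfies
\be\label{energy}
\frac{\mathrm d}{\mathrm dt}\ees=-\gamma\|\dot u\|^2+(\ph,\dot u)\le-\frac\gamma2\|\dot u\|^2+\frac1{2\gamma}\|\ph\|^2 .
\ee
Hence $\ees(\vv)-\ees(\uu)\le CV(\uu,\vv)$. By Proposition \ref{pSard}, the set $\ees(\E)\subset\rr$ has measure zero.

Suppose that $\vvv(\vv)=0$ and $\vv\notin\E$. By \eqref{repr} there is $\uu\in\E$ with $\vvv(\uu)=V(\uu,\vv)=0$. By Lemma \ref{return} below, the trajectory $S^0(t;\vv)$ accumulates at some $\uu'\in\E$. Then $V(\uu,\uu')=0$ and $\ees(\uu')<\ees(\vv)\le\ees(\uu)$. Choose $c\notin\ees(\E)$ between $\ees(\uu')$ and $\ees(\uu)$, and put
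$$
A=\E\cap\{\ees>c\},\qquad A'=\E\cap\{\ees<c\}.
$$
Then $\Phi(A,A')=0$, whereas $C\Phi(A',A)\ge\min_A\ees-\max_{A'}\ees>0$. This contradicts \eqref{balance}. So $\{\vvv=0\}\subset\E$.

If this compact set were not Lyapunov stable, there would be points $\uu_n\to\uu$, with $\vvv(\uu)=0$, and times $t_n$ such that $S^0(t_n;\uu_n)$ stays at a fixed distance from $\{\vvv=0\}$. Since $\uu$ is an equilibrium, $t_n\to\infty$. By Lemma \ref{ac}, a subsequence of $S^0(t_n;\uu_n)$ converges to some $\vv$. Lower semicontinuity gives $V(\uu,\vv)=0$, so $\vvv(\vv)=0$ by \eqref{repr}. This contradiction proves (iii).

\section{Proof of Proposition \ref{pV}}\label{s2}

We use freely the properties of \eqref{control} collected in Proposition \ref{cauchy}. The triangle inequality for $V$ follows by concatenating controls, because $S^\ph(T;\cdot)$ is continuous.

\subsection{Return to the equilibria}

Let $[u,0]\in\E$, so that $-\Delta u+f(u)=h$. Multiplying by $u$ and using \eqref{diss}, we bound $u$ in $H^1_0$. Proposition \ref{cauchy} then bounds $u$ in $L^{12}$, hence $f(u)$ in $L^2$ and $u$ in $H^2$. The set $\E$ is closed, so it is compact. The proof of the next lemma shows that it is nonempty.

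\begin{lemma}\label{return}
For all $R,r>0$ there is $n_0$ such that the following holds for every $T$. If $|\vv|+\|\ph\|_{L^2(0,T;L^2)}\le R$, then $\dist(S^\ph(j;\vv),\E)\ge r$ for at most $n_0$ integers $j\in[0,T]$.
\end{lemma}

\begin{proof}
The trajectory stays in a ball that depends only on $R$. Since $\ees$ is bounded below, \eqref{energy} gives $\int_0^T(\|\dot u\|^2+\|\ph\|^2)\dd t\le C(R)$. It is therefore enough to prove the following. If $\uu_n$ solves \eqref{control} on $[0,1]$ with control $\ph_n$, the points $\uu_n(0)$ are bounded, and $\int_0^1(\|\dot u_n\|^2+\|\ph_n\|^2)\dd t\to0$, then a subsequence of $\uu_n(1)$ converges to an equilibrium.

By Lemma \ref{weak}, a subsequence converges weakly to a solution with zero control and zero velocity, that is, to an equilibrium $[w,0]$. Moreover, $y_n=u_n-w\to0$ in $C([0,1];L^2)$. Multiplying the equation for $y_n$ by $y_n$, we get
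$$
\int_0^1\|\nabla y_n\|^2\dd t=\int_0^1\Big(\|\dot u_n\|^2+(\ph_n+f(w)-f(u_n),y_n)\Big)\dd t-\Big[(\dot u_n,y_n)+\frac\gamma2\|y_n\|^2\Big]_0^1 .
$$
The right-hand side tends to zero, because $f(u_n)$ is bounded in $L^1(0,1;L^2)$. Thus $\uu_n(t_n)\to[w,0]$ in $\h$ for some $t_n\in[0,1]$. Lipschitz dependence on the data gives $\uu_n(1)\to[w,0]$.
\end{proof}

\subsection{Finite-dimensional reduction}

Let $H_N$ be the span of $e_1,\dots,e_N$, let $P_N$ be the orthogonal projection onto it, and let $Q_N=1-P_N$.

\begin{lemma}\label{red}
There are $N\ge0$ and $K\in[0,\lambda_{N+1})$, a compact convex set $\PP\subset H_N$, and maps $U:H_N\to H^2\cap H^1_0$ and $X:H_N\to H_N$, as smooth as $f$, such that for $p\in\PP$
\be\label{UX}
P_NU(p)=p,\qquad -\Delta U(p)+f(U(p))=h+X(p),\qquad f'(U(p))\ge-K .
\ee
The zeros of $X$ in $\PP$ are interior points of $\PP$, and $\UU(p)=[U(p),0]$ maps them onto $\E$. If $f'\ge-K$ on $\rr$ with $K\ge0$, one can take this $K$ and any $N$ with $\lambda_{N+1}>K$.
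\end{lemma}

\begin{proof}
Let $R_*=1+\sup\{\|\Delta u\|:[u,0]\in\E\}$ and $\PP=\{p\in H_N:\|\Delta p\|\le R_*\}$. Choose $m_*$ such that $\|v\|_\infty\le m_*$ whenever $v\in H^2\cap H^1_0$ and $\|\Delta v\|\le R_*$. If $f'\ge-K$, put $\tilde f=f$. Otherwise let $\tilde f$ be the product of $f$ with a smooth compactly supported function equal to one on $[-m_*-2,m_*+2]$, and put $K=\sup|\tilde f'|$. Take $N$ with $\lambda_{N+1}>K$.

Let $\tilde F$ be a primitive of $\tilde f$. For $p\in H_N$, the functional
$$
q\mapsto\tfrac12\|\nabla q\|^2+\int_D\tilde F(p+q)\dd x-(h,q)
$$
is strongly convex on $Q_NH^1_0$. It has a unique critical point $q(p)$. Put $U=p+q(p)$. Then $X(p):=-\Delta U+\tilde f(U)-h$ belongs to $H_N$.

The function $g(s)=\tilde f(s)-\tilde f(0)+Ks$ is nondecreasing, and $-\Delta U+g(U)\in L^2$. Testing with $g$ applied to truncations of $U$ shows that $g(U)\in L^2$. Hence $U\in H^2$. Since $H^2\subset C(\overline D)$, the map $(p,q)\mapsto Q_N(-\Delta q+\tilde f(p+q)-h)$ from $H_N\times Q_N(H^2\cap H^1_0)$ to $Q_NL^2$ is as smooth as $f$. Its derivative in $q$ is invertible because $\lambda_{N+1}>K$. The implicit function theorem gives the smoothness of $U$ and $X$.

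If $f$ was truncated, then
$$
\|q(p)\|_\infty\le C\lambda_{N+1}^{-1/8}\|\Delta q(p)\|\le C\lambda_{N+1}^{-1/8}(\|h\|+\sup|\tilde f|).
$$
We take $N$ so large that this is at most one. Then $\|U(p)\|_\infty\le m_*+1$ on $\PP$. So \eqref{UX} holds in both cases, and the zeros of $X$ in $\PP$ give equilibria.

Conversely, an equilibrium $[u,0]$ satisfies $\|u\|_\infty\le m_*$ and so solves the equation with $\tilde f$. By uniqueness, $u=U(P_Nu)$ and $X(P_Nu)=0$. Finally, $\|\Delta P_Nu\|\le R_*-1$.
\end{proof}

For $p\in\PP$ the operator $L_p=-\Delta+f'(U(p))+KP_N$ satisfies
\be\label{coerc}
(1-K/\lambda_{N+1})\|\nabla w\|^2\le(L_pw,w)\le C\|\nabla w\|^2 .
\ee
In particular $P_N$ is injective on the kernel of $-\Delta+f'(U(p))$, so this kernel has dimension at most $N$.

\subsection{Local feedback}

The point $\UU(p)$ is at rest under the constant control $X(p)$. The next lemma provides a contraction near it.

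\begin{lemma}\label{feed}
There are an integer $T_*\ge1$ and constants $r_0\in(0,1)$ and $C$ with the following property. Let $p\in\PP$, let $\vv,\vv'$ lie within distance $r_0$ of $\UU(p)$, and let $\|\ph-X(p)\|_{L^2(0,T_*;L^2)}\le r_0$. Then there is $\chi\in L^2(0,T_*;H_N)$ such that
$$
J_{T_*}(\chi)\le C|\vv'-\vv|^2,\qquad |S^{\ph+\chi}(T_*;\vv')-S^\ph(T_*;\vv)|\le\tfrac12|\vv'-\vv| .
$$
\end{lemma}

\begin{proof}
Let $w$ solve $\ddot w+\gamma\dot w+L_pw=0$ with initial value $\vv'-\vv$. By \eqref{coerc}, this equation is exponentially stable, uniformly in $p$. Choose $T_*$ so that $|[w,\dot w](T_*)|\le\frac14|\vv'-\vv|$, and put $\chi=-KP_Nw$. The bound on $J_{T_*}(\chi)$ holds because $b_1,\dots,b_N>0$.

Write $U=U(p)$. Let $u$ and $u+y$ be the first components of $S^\ph(\cdot;\vv)$ and $S^{\ph+\chi}(\cdot;\vv')$. By Lipschitz dependence on the data, both are within $Cr_0$ of $U$ in $L^4(0,T_*;L^{12})$, and $\sup_t\|y\|_6\le C|\vv'-\vv|$. The difference $y-w$ has zero initial data and satisfies
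$$
(\p_t^2+\gamma\p_t-\Delta+f'(U))(y-w)=\sigma y,\qquad \sigma=\int_0^1\big(f'(U)-f'(u+sy)\big)\dd s .
$$
The functions $U(p)$, $p\in\PP$, are uniformly bounded. So for each $\theta>0$ there is $C_\theta$ with $|f'(U+s)-f'(U)|\le\theta+C_\theta s^4$ for all $s\in\rr$. Hence $\|\sigma\|_{L^1(0,T_*;L^3)}\le C\theta+CC_\theta r_0^4$. The linear energy estimate gives
$$
|[y-w,\dot y-\dot w](T_*)|\le C(\theta+C_\theta r_0^4)|\vv'-\vv| .
$$
We choose first $\theta$ and then $r_0$ so that the factor on the right is at most $\frac14$.
\end{proof}

\subsection{Lower semicontinuity}

Let $\uu_n\to\uu$, $\vv_n\to\vv$ and $V(\uu_n,\vv_n)\to M<\infty$. Choose $T_n$ and $\ph_n$ such that $J_{T_n}(\ph_n)\le M+o(1)$ and the trajectory $\ww_n(t)=S^{\ph_n}(t;\uu_n)$ satisfies $\ww_n(T_n)\to\vv$. These trajectories stay in a fixed ball.

Cut $[0,T_n]$ into consecutive windows of length $T_*$, the last one possibly shorter. Call a window \emph{good} if it has full length, $\ww_n$ is within $r_0/2$ of $\E$ at its left end, and the $L^2_tL^2_x$ norm of $\ph_n$ on it is at most $r_0$. By Lemma \ref{return}, the number of other windows is at most some $n_1$ that does not depend on $n$.

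We build a trajectory issued from $\uu$ with control $\ph_n+\chi_n$. On a good window, $\chi_n$ is given by Lemma \ref{feed}, applied at a zero $p$ of $X$. On the other windows $\chi_n=0$. Let $d_j$ be the distance between this trajectory and $\ww_n$ after $j$ windows. As long as $d_j\le r_0/2$, a good window halves the distance. Any other window multiplies it by at most a constant $L\ge1$ that does not depend on $n$. For large $n$, induction gives
$$
d_j\le(2L)^{n_1}2^{-j}|\uu_n-\uu|\le r_0/2\qquad\text{for all }j .
$$
Consequently $J_{T_n}(\chi_n)\le C\sum_jd_j^2\to0$ and $S^{\ph_n+\chi_n}(T_n;\uu)\to\vv$. Since $\sqrt{J_T}$ is subadditive, $V(\uu,\vv)\le M$.

\subsection{Cost of motion along a curve}

\begin{lemma}\label{cost}
Let $p:[0,1]\to\PP$ have Lipschitz constant at most $l$, and let $X(p(0))=X(p(1))=0$. Then
$$
V\big(\UU(p(0)),\UU(p(1))\big)\le C\,l\max_s\|X(p(s))\|,
$$
where $C$ does not depend on the curve.
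\end{lemma}

\begin{proof}
Denote the maximum by $m$. Since $X$ is Lipschitz on $\PP$, we have $m\le Cl$. For an integer $n\ge1$ put $p_i=p(i/n)$. Then $|\UU(p_{i+1})-\UU(p_i)|\le\delta:=C_1l/n$. Assume that $2\delta\le r_0$.

Take any point within $2\delta$ of $\UU(p_i)$ and apply Lemma \ref{feed} with $\vv=\UU(p_i)$ and $\ph=X(p_i)$. In time $T_*$, and at cost at most $C(m^2+\delta^2)$, the point is steered to within $\delta$ of $\UU(p_i)$. It is then within $2\delta$ of $\UU(p_{i+1})$. Starting from $\UU(p_0)$, after $n$ steps we are within $2\delta$ of the equilibrium $\UU(p_n)$. Repeated use of the lemma with $\ph=0$ now brings us arbitrarily close to $\UU(p_n)$, at total cost at most $C\delta^2$. Hence
$$
V(\UU(p_0),\UU(p_n))\le C(nm^2+l^2/n)\qquad\text{for all integers } n\ge\max(1,C_2l).
$$
If $m=0$, let $n\to\infty$. Otherwise take $n=\lceil C_3l/m\rceil$ with $C_3=1+C_2\max_\PP\|X\|$. This $n$ is admissible, and $n\le Cl/m$ because $m\le Cl$.
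\end{proof}

Applied to the segment joining two zeros of $X$, the lemma gives $V(\uu,\vv)\le C|\uu-\vv|^2$ on $\E\times\E$. This completes the proof of Proposition \ref{pV}.

\section{Proof of Proposition \ref{pSard}}\label{s3}

\subsection{Morse's lemma}

We need a form of the decomposition from \cite{Morse}, and we include its short proof.

\begin{lemma}\label{morse}
Let $k\ge0$, let $O\subset\rr^m$ be open, and let $Y\in C^k(O;\rr^l)$. Then $Y^{-1}(0)$ is a countable union of sets $\psi(\Sigma)$ of the following kind. The map $\psi$ is $C^1$ from an open subset of some $\rr^{m'}$, $m'\le m$, into $O$; the set $\Sigma$ lies in its domain; and for every $s\in\Sigma$
$$
|Y(\psi(s'))|=o(|s'-s|^k)\qquad\text{as }s'\to s .
$$
\end{lemma}

\begin{proof}
We use induction on $m+k$. If $m=0$ or $k=0$, take for $\psi$ the identity. Let $m,k\ge1$. The zeros of $Y$ at which $DY\ne0$ lie on countably many $C^k$ hypersurfaces, each parametrised by a map $\pi$ from an open subset of $\rr^{m-1}$. For these zeros we apply the induction hypothesis to $Y\circ\pi$.

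The remaining zeros are those of the $C^{k-1}$ map $(Y,DY)$. The induction hypothesis covers them by sets $\psi(\Sigma)$ with $|DY(\psi(s'))|=o(|s'-s|^{k-1})$. Integration along the segment $[s,s']$ gives the estimate for $Y$.
\end{proof}

\subsection{Covering of the set of equilibria}

Call a subset of $\E$ \emph{null} if, for every $\eta>0$, it can be covered by countably many sets $A_i\subset\E$ with $\sum d(A_i)<\eta$. Points are null, and so are countable unions of null sets.

\step{Step 1: The set $\E$ is null.}
By (S), it is enough to consider the equilibria $\UU(p)$ whose kernel has dimension at most $k+1$. Differentiating \eqref{UX}, we see that $DU(p)$ maps $\ker DX(p)$ injectively into the kernel of $-\Delta+f'(U(p))$. So $\dim\ker DX(p)\le k+1$. By the implicit function theorem, the zeros of $X$ near $p$ lie on a $C^k$ submanifold of the interior of $\PP$, of dimension at most $k+1$. Countably many such submanifolds suffice. We apply Lemma \ref{morse} to $X$ in a parametrisation of each of them.

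It remains to show that $\UU(\psi(\Sigma))$ is null when $\psi$ is a $C^1$ map from an open subset of $\rr^m$ into $\PP$, $m\le k+1$, and for every $s\in\Sigma$
$$
X(\psi(s))=0,\qquad \|X(\psi(s'))\|=o(|s'-s|^k).
$$
We may assume that $m\ge1$ and $\Sigma\subset[0,1)^m$. Fix $s\in\Sigma$ and let $s'\in\Sigma$ tend to $s$. Apply Lemma \ref{cost} to the image under $\psi$ of the segment $[s,s']$, traversed in either direction. It shows that both values of $V$ between $\UU(\psi(s))$ and $\UU(\psi(s'))$ are $o(|s'-s|^{k+1})$.

Let $\eta>0$. By the triangle inequality, every small enough dyadic cube $Q$ containing $s$ satisfies
$$
d\big(\UU(\psi(Q\cap\Sigma))\big)\le\eta\operatorname{vol}Q .
$$
The maximal dyadic subcubes of $[0,1)^m$ with this property are disjoint and cover $\Sigma$. The sum of the left-hand sides over these cubes is at most $\eta$.

\step{Step 2: From covers to partitions.}
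Cover $\E$ by sets $A_i$ with $\sum d(A_i)<\eta$. By Proposition \ref{pV}, we can enlarge them to relatively open subsets of $\E$ while keeping this inequality. Extract a finite subcover. Whenever two of its sets meet, replace them by their union; by the triangle inequality the sum does not increase. We end with finitely many disjoint relatively open sets that cover $\E$. They are therefore compact, and they form a partition of size less than $\eta$. \qed

\section{Proof of Proposition \ref{pLim}}\label{s4}

We use the notation $Z$ and $\zz^\ph$ of the appendix, and we write $S^\es(t;\vv)$ for the solution of \eqref{main} issued from $\vv$.

\subsection{Exponential tightness}

Fix $M,\delta>0$. By \eqref{tail} there is $R$ such that $\mu^\es\{|\uu|>R\}\le e^{-M/\es}$ for $\es\le1$. Let
$$
\mathcal R_T=\{S^\ph(T;\vv):|\vv|\le R,\ J_T(\ph)\le M\}.
$$
For some $T$, the set $\mathcal R_T$ is covered by finitely many balls of radius $\delta/2$. Otherwise we could successively choose points in $\mathcal R_1,\mathcal R_2,\dots$ at mutual distances at least $\delta/2$, contrary to Lemma \ref{ac}. Fix such a $T$, and let $O$ be the union of the concentric balls of radius $\delta$.

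By Proposition \ref{cauchy} and Lemma \ref{stab}(i), there is $\delta'>0$ with the following property. If the distance in $\X_T$ from $\sqrt\es Z$ to $\{\zz^\ph:J_T(\ph)\le M\}$ is less than $\delta'$, then $S^\es(T;\vv)\in O$ whenever $|\vv|\le R$. By Lemma \ref{gauss}, the opposite event has probability at most $e^{-(M+o(1))/\es}$. Stationarity gives $\limsup\es\ln\mu^\es(O^c)\le-M$. The first assertion of the proposition now follows from (L1).

\subsection{Representation formula}

Suppose that $\mu^{\es_n}$ satisfies the LDP with rate function $\II$. Let $\xi(t)=\xi^{\es_n}(t)$ be the stationary solution whose initial value has law $\mu^{\es_n}$ and is independent of the noise. The pair $(\xi(0),\sqrt{\es_n}Z)$ satisfies the LDP in $\h\times\X_T$. Its rate function is $\II(\uu)+J_T(\ph)$ at $(\uu,\zz^\ph)$, and is infinite at all other points.

By Lemma \ref{stab}(i), the data for which \eqref{mild} has a solution on $[0,T]$ form an open set, on which the solution map is continuous. By Propositions \ref{cauchy} and \ref{stoch}, this set contains all points of finite rate and has full measure. So (L2) shows that
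\be\label{path}
\begin{gathered}
\xi|_{[0,T]}\text{ satisfies the LDP in }\X_T,\text{ with rate }\II(\uu)+J_T(\ph)\\
\text{at the path }S^\ph(\cdot;\uu)\text{ and infinite rate at all other paths.}
\end{gathered}
\ee
The law of $\xi(T)$ is $\mu^{\es_n}$, and rate functions are unique. Hence, for every $T>0$,
\be\label{inv}
\II(\vv)=\inf\{\II(\uu)+J_T(\ph):S^\ph(T;\uu)=\vv\},
\ee
and the infimum is attained when it is finite. Since $\II$ is lower semicontinuous, it follows that $\II(\vv)\le\II(\uu)+V(\uu,\vv)$ for all $\uu$ and $\vv$.

Now let $\II(\vv)<\infty$, and let $(\uu_m,\ph_m)$ be a minimiser in \eqref{inv} for $T=m\in\mathbb N$. The points $\uu_m$ lie in a level set of $\II$, and $J_m(\ph_m)\le\II(\vv)$. By Lemma \ref{return} there are integers $j_m\le m$ such that $\ww_m=S^{\ph_m}(j_m;\uu_m)$ satisfies $\dist(\ww_m,\E)\to0$. Splitting the control at time $j_m$ gives
$$
\II(\ww_m)+V(\ww_m,\vv)\le\II(\uu_m)+J_m(\ph_m)=\II(\vv).
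$$
A subsequence of $(\ww_m)$ converges to a point of $\E$. The lower semicontinuity of $\II$ and $V$ yields \eqref{repr}.

\subsection{Balance relation}

Let $r\in(0,1)$ be so small that the open $r$-neighbourhoods $O$ of $A$ and $O'$ of $A'$ are disjoint.

\step{Step 1: An inequality for stationary sequences.}
We claim that, for all integers $T,m\ge1$,
\be\label{cross}
\begin{split}
T^{-1}\pp\{\xi(0)\in O,\ \xi(T)\in O'\}\le{}&\sum_{j=1}^m\pp\{\xi(0)\in O',\ \xi(j)\in O\}\\
&+\pp\{\xi(1),\dots,\xi(m)\notin O\cup O'\}.
\end{split}
\ee
Call an integer $j\ge0$ a \emph{departure from $O$} if $\xi(j)\in O$ and the next visit to $O\cup O'$ at an integer time exists and is in $O'$. Define departures from $O'$ symmetrically. The two kinds of departures alternate, so their numbers in $\{0,\dots,L-1\}$ differ by at most one. Take expectations, divide by $L$ and let $L\to\infty$. By stationarity, $0$ is a departure of either kind with the same probability $q$.

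If $\xi(0)\in O$ and $\xi(T)\in O'$, then one of $0,\dots,T-1$ is a departure from $O$. So the left-hand side of \eqref{cross} is at most $q$. If $0$ is a departure from $O'$, then one of the events on the right occurs. So the right-hand side is at least $q$.

\step{Step 2: Passage to the limit.}
The number $\kappa=\Phi(A,A')$ is finite, by \eqref{repr} and Proposition \ref{pV}. By the definition of $V$, there are $\uu\in A$, $T$ and $\ph$ with $S^\ph(T;\uu)\in O'$ and $\II(\uu)+J_T(\ph)\le\kappa+r$. We may take $T$ to be an integer: steer very close to the target equilibrium and then follow the free flow for less than one unit of time. By \eqref{path}, the left-hand side of \eqref{cross} is at least $\exp(-(\kappa+r+o(1))/\es_n)$.

By Lemma \ref{return} we can choose $m$ so large that every path of rate at most $\kappa+2$ visits $O\cup O'$ at one of the times $1,\dots,m$. The last term of \eqref{cross} is then at most $\exp(-(\kappa+2-o(1))/\es_n)$, which is negligible. Apply the upper bound in \eqref{path} to the remaining terms. We obtain points $\uu_r\in\overline{O'}$ and $\vv_r\in\overline O$ with
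$$
\II(\uu_r)+V(\uu_r,\vv_r)\le\kappa+r .
$$
As $r\to0$ along a suitable sequence, $\uu_r$ and $\vv_r$ converge to points of $A'$ and $A$. Lower semicontinuity gives $\Phi(A',A)\le\Phi(A,A')$. Exchanging $A$ and $A'$ proves \eqref{balance}. \qed

\section{Energy bound for the Strichartz norm}\label{s5}

\subsection{Scheme of the proof of Theorem \ref{ets}}

We use the Strichartz estimate of Blair, Smith and Sogge \cite{BSS}. If $\p_t^2u-\Delta u=g$ on $I=[t_0,t_1]$ with the Dirichlet condition, and $|I|\le T$, then
\be\label{str}
\|[u,\dot u]\|_{\X(I)}\le C_T\big(|[u,\dot u](t_0)|+\|g\|_{L^1(I;L^2)}\big).
\ee
We also use H\"older's inequality in the form
\be\label{interp}
\|v^5\|=\|v\|_{10}^5\le\|v\|_6\|v\|_{12}^4 .
\ee

Let $u$ be as in Theorem \ref{ets}, extended by zero outside $D$. Put $e=\frac12\dot u^2+\frac12|\nabla u|^2+\frac16u^6$. In this section constants depend only on $E$ and $D$. By \eqref{str}, it suffices to bound the integer part $J$ of $\int_0^1\|u\|_{10}^5\dd t$. Choose consecutive intervals $I_1,\dots,I_J$ on each of which $\|u\|_{10}^5$ has integral one. By \eqref{str}, $\|u\|_{L^4(I_j;L^{12})}\le C$ for every $j$.

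We measure concentration by
$$
\mathfrak a(t,x,r)=r^{-5/2}\int_{B(x,r)}|u(t,y)|\dd y\le C\|u(t)\|_{L^6(B(x,r))}.
$$
We show that each $I_j$ carries a concentration. If $J$ is large, the concentrations occur at many different scales as seen from a single point of space-time. The dilation identity excludes this. Cutting time in this way and locating concentrations is the method of Bourgain \cite{Bou}, used for waves in \cite{Nak,Tao}. The treatment of the boundary term follows \cite{BLP}.

\subsection{Concentration at many scales}

\step{Step 1.}
We claim that there is $c_0>0$, depending only on $E$ and $D$, such that for each $j$ there are
\be\label{bubble}
t_j\in I_j,\quad x_j\in D,\quad 0<r_j\le|I_j|\quad\text{with}\quad \mathfrak a(t_j,x_j,r_j)\ge c_0 .
\ee
Let $l=|I_j|$, and let $m>0$ be the supremum of $\mathfrak a$ over $I_j\times D\times(0,l]$. Fix $t\in I_j$, and let $\mathcal M$ be the Hardy--Littlewood maximal function of $|\nabla u(t)|$. Then $\|\mathcal M\|_{L^2(\rr^3)}\le C$. As in Hedberg's inequality \cite{Hed}, we compare $u(t,x)$ with its mean over $B(x,r)$. For almost every $x\in D$ this gives
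$$
|u(t,x)|\le C\big(r\mathcal M(x)+mr^{-1/2}\big),\qquad 0<r\le l .
$$
Take $r=\min\{l,(m/\mathcal M(x))^{2/3}\}$. We obtain $u=u'+u''$, where $u'$ and $u''$ are the restrictions of $u$ to two complementary sets and
$$
|u'|\le Cml^{-1/2},\qquad |u''|\le Cm^{2/3}\mathcal M^{1/3}.
$$
The first bound gives $\|u'\|_{10}^5\le\|u'\|_\infty^2\|u\|_6^3\le Cm^2/l$. The second gives $\|u''\|_6\le Cm^{2/3}$, so $\|u''\|_{10}^5\le Cm^{2/3}\|u\|_{12}^4$ by \eqref{interp}. Integrating over $I_j$, we get $1\le C(m^2+m^{2/3})$. This proves \eqref{bubble}.

\step{Step 2.}
For a nonempty set $\Sigma\subset\{1,\dots,J\}$ put
$$
\sigma(\Sigma)=\max_{i,j\in\Sigma}\big(|t_i-t_j|+|x_i-x_j|+r_j\big)\le2+\operatorname{diam}D .
$$
There is an absolute constant $C_0$ such that $\Sigma$ splits into at most $C_0$ groups, within each of which $|t_i-t_j|+|x_i-x_j|\le\sigma(\Sigma)/8$. Take the largest group, delete its first and last index, and call the rest $\Sigma'$. For $j\in\Sigma'$ the interval $I_j$ lies between the times attached to the two deleted indices, so $r_j\le\sigma(\Sigma)/8$. Thus $\#\Sigma'\ge\#\Sigma/C_0-2$ and, if $\Sigma'$ is nonempty, $\sigma(\Sigma')\le\sigma(\Sigma)/4$.

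Let $n\ge1$. If $J$ exceeds a number that depends only on $n$, iteration gives nonempty sets $\Sigma_1\supset\dots\supset\Sigma_n$ with $\sigma(\Sigma_{i+1})\le\sigma(\Sigma_i)/4$. Choose $j_*\in\Sigma_n$ and move the origin of space-time to $(t_{j_*},x_{j_*})$. Put
$$
R_i=\max_{j\in\Sigma_i}(|t_j|+|x_j|+r_j).
$$
Then $R_i\le\sigma(\Sigma_i)\le2R_i$. Hence
\be\label{scales}
R_1\le2+\operatorname{diam}D,\qquad R_{i+1}\le R_i/2,
\ee
and for each $i$ there is a triple $(t,x,r)$ with $|t|+|x|+r=R_i$ and $\mathfrak a(t,x,r)\ge c_0$. It remains to bound $n$.

\subsection{Scales without concentration}

Let $0<\theta<6^{-12}$. Call $R>0$ \emph{regular} if
\be\label{regular}
R\le\theta,\qquad \int_{\theta R\le|x|\le5R}e(0,x)\dd x\le\theta,\qquad \dist(0,\p D)\notin[\theta R,5R].
\ee

\begin{lemma}\label{noconc}
If $R$ is regular and $|t|+|x|+r=R$, then $\mathfrak a(t,x,r)\le C\theta^{1/72}$, where $C$ does not depend on $\theta$.
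\end{lemma}

The lemma finishes the proof of Theorem \ref{ets}. Indeed, fix $\theta$ with $C\theta^{1/72}<c_0$. Then none of the $R_i$ is regular. By \eqref{scales}, a given number lies in at most $\Lambda=1+\log_2(5/\theta)$ of the intervals $[\theta R_i,5R_i]$. So the second condition in \eqref{regular} fails for at most $\Lambda E/\theta$ indices, and the third for at most $\Lambda$. The first fails for at most $1+\log_2((2+\operatorname{diam}D)/\theta)$ indices. Hence $n$, and with it $J$, is bounded in terms of $E$ and $D$.

\begin{proof}[Proof of Lemma \ref{noconc}]
By time reversal we may assume that $t\ge0$.

\step{Step 1: Multiplier identities.}
Let $\mathbf n$ be the outer normal. We use three classical identities. The first is the local energy identity $\p_te=\dv(\dot u\nabla u)$, whose flux through $\p D$ is zero. It shows that the energy in the shell $\theta R+s\le|x|\le5R-s$ does not increase with $s$. Hence
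\be\label{shell}
\int_{\theta R+s\le|x|\le4R}e(s,x)\dd x\le\theta,\qquad 0\le s\le t .
\ee
The second comes from the multiplier $q\cdot\nabla u$, where $q$ is a smooth vector field equal to $\mathbf n$ on $\p D$:
\begin{multline*}
\frac12\int_0^t\!\!\int_{\p D}|\p_{\mathbf n}u|^2=\Big[\int_D\dot u\,q\cdot\nabla u\Big]_0^t\\
+\int_0^t\!\!\int_D\Big(\sum_{i,j}\p_iq_j\,\p_iu\,\p_ju+\big(\tfrac12\dot u^2-\tfrac12|\nabla u|^2-\tfrac16u^6\big)\dv q\Big).
\end{multline*}
Since $t\le1$, it gives
\be\label{trace}
\int_0^t\!\!\int_{\p D}|\p_{\mathbf n}u|^2\le C .
\ee
The third is the dilation identity. With $s$ denoting time and $v=x\cdot\nabla u+u$, it reads
\be\label{dil}
\begin{gathered}
\p_s(se+\dot uv)+\tfrac13u^6=\dv\mathbf P,\\
\mathbf P=(s\dot u+v)\nabla u+x\big(\tfrac12\dot u^2-\tfrac12|\nabla u|^2-\tfrac16u^6\big).
\end{gathered}
\ee
On $\p D$ we have $\mathbf P\cdot\mathbf n=\frac12(x\cdot\mathbf n)|\p_{\mathbf n}u|^2$.

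These identities, integrated against smooth weights, are valid at our level of regularity. To see this, regard $u$ as a solution of the linear equation with source $g=-u^5\in L^1_tL^2_x$. The linear versions of the identities hold for the spectral truncations of $u$, and they pass to the limit. The normal derivatives converge in $L^2$, by the linear version of the second identity applied to differences. In the source terms we then write $u^5\p u=\p(u^6/6)$, which holds in $L^1_{t,x}$, and use that $u^6\in W^{1,1}_0(D)$ for almost every time.

\step{Step 2: Decay of the potential energy.}
We prove that
\be\label{decay}
t\int_{|x|\le2R}u^6(t,x)\dd x\le C\theta^{1/6}R .
\ee
Take a smooth function $0\le\chi\le1$ that equals one for $|x|\le2R$, vanishes for $|x|\ge3R$, and satisfies $|\nabla\chi|\le C/R$. Put $\mathcal D(s)=\int\chi\,(se+\dot uv)\dd x$. By \eqref{dil},
$$
\mathcal D(t)\le\mathcal D(0)+\int_0^t\!\!\int_D|\nabla\chi|\,|\mathbf P|+\frac12\int_0^t\!\!\int_{\p D}\chi\,|x\cdot\mathbf n|\,|\p_{\mathbf n}u|^2 .
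$$
We estimate the three terms on the right, using that $\|u\|_{L^2(\Omega)}\le CL\|u\|_{L^6(\Omega)}$ for any subset $\Omega$ of a ball of radius $L$.

In $\mathcal D(0)$, the region $|x|\le\theta R$ contributes at most $C\theta R$. By \eqref{regular}, the rest contributes at most $C\theta^{2/3}R$.

The support of $\nabla\chi$ lies in the shell of \eqref{shell}, and there $|\nabla\chi||\mathbf P|\le C(e+R^{-1}|u||\nabla u|)$. So the second term is at most $C\theta^{2/3}R$.

The boundary term vanishes if $\dist(0,\p D)>5R$. Otherwise there is $x_0\in\p D$ with $|x_0|<\theta R$. Since $\p D$ is smooth, $|(x-x_0)\cdot\mathbf n(x)|\le C|x-x_0|^2$ for $x\in\p D$. Hence $|x\cdot\mathbf n|\le\theta R+CR^2\le C\theta R$ on $\p D\cap\operatorname{supp}\chi$. By \eqref{trace}, the boundary term is at most $C\theta R$. Altogether,
$$
\mathcal D(t)\le C\theta^{2/3}R .
$$

We now bound $\mathcal D(t)$ from below. Integration by parts and \eqref{shell} give, at time $t$,
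\begin{align*}
\int\chi v^2&=\int\chi(x\cdot\nabla u)^2-2\int\chi u^2-\int(x\cdot\nabla\chi)u^2\\
&\le(t+\theta R)^2\int\chi|\nabla u|^2+C\theta R^2+C\theta^{1/3}R^2\le t^2\int\chi|\nabla u|^2+C\theta^{1/3}R^2 .
\end{align*}
By the Cauchy--Schwarz inequality,
$$
\Big|\int\chi\dot uv\Big|\le\frac t2\int\chi(\dot u^2+|\nabla u|^2)+C\theta^{1/6}R .
$$
Hence $\mathcal D(t)\ge\frac t6\int\chi u^6-C\theta^{1/6}R$, and \eqref{decay} follows.

\step{Step 3: Conclusion.}
Put $\kappa=\theta^{1/12}<1/6$, and note that $B(x,r)\subset B(0,R)$. If $t\ge\kappa R$, then \eqref{decay} gives $\int_{B(x,r)}u^6\le C\kappa$. So $\mathfrak a(t,x,r)\le C\theta^{1/72}$.

Let $t<\kappa R$. By \eqref{shell}, the part of $B(x,r)$ outside $B(0,2\kappa R)$ contributes at most $C\theta^{1/6}$ to $\mathfrak a(t,x,r)$. If the two balls meet, then $|x|\le r+2\kappa R$. In that case $R\le2r+3\kappa R$, so $r\ge R/4$. The part inside $B(0,2\kappa R)$ therefore contributes at most $Cr^{-5/2}(\kappa R)^{5/2}\|u\|_6\le C\kappa^{5/2}$.
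\end{proof}

\section{Appendix}

\subsection{The integral equation}

We treat \eqref{main} and \eqref{control} as perturbations of \eqref{quintic}. This is the approach of \cite{SZ,BLL} in settings without boundary. Let $\G(t)$ be the unitary group of the free Dirichlet wave equation in $\h$. For $I=[t_0,t_1]$ and data $(\vv,\zz)\in\h\times\X(I)$, consider the equation
\be\label{mild}
\uu(t)=\G(t-t_0)\vv+\zz(t)+\int_{t_0}^t\G(t-s)\big[0,\,h-\gamma u_2(s)-f(u_1(s))\big]\dd s
\ee
for $\uu=[u_1,u_2]\in\X(I)$. Equation \eqref{control} corresponds to
$$
\zz(t)=\zz^\ph(t):=\int_{t_0}^t\G(t-s)[0,\ph(s)]\dd s .
$$
Equation \eqref{main} corresponds to $t_0=0$ and $\zz=\sqrt\es Z$, where
$$
Z(t)=\int_0^t\G(t-s)[0,\mathrm d\mathcal W(s)],\qquad \mathcal W=\sum_jb_j\beta_je_j .
$$

\begin{lemma}\label{stab}
{\rm(i)} Equation \eqref{mild} has at most one solution. For all $R,T>0$ there are $\delta,C>0$ with the following property. If $|I|\le T$ and the data $(\vv,\zz)$ have a solution with $\|\uu\|_{\X(I)}\le R$, then any data at distance $\delta'\le\delta$ from $(\vv,\zz)$ have a solution $\uu'$, and $\|\uu'-\uu\|_{\X(I)}\le C\delta'$.

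{\rm(ii)} For every $R>0$ there are $\tau,C>0$ such that, if $|\vv|\le R$, $|I|\le\tau$ and $\|\zz\|_{\X(I)}\le\tau$, then \eqref{mild} has a solution with $\|\uu\|_{\X(I)}\le C$.
\end{lemma}

\begin{proof}
(i) By \eqref{growth} and the H\"older and Sobolev inequalities, on any interval $I'$,
$$
\|f(u)-f(v)\|_{L^1L^2}\le C\big(|I'|+\|u\|^4_{L^4L^{12}}+\|v\|^4_{L^4L^{12}}\big)\|u-v\|_{L^\infty H^1_0}.
$$
Together with \eqref{str}, this gives uniqueness, by working on intervals where the bracket is small.

For existence, cut $I$ into intervals $I'$ on which $|I'|+\|u_1\|^4_{L^4L^{12}}$ is below a small constant. Their number is bounded in terms of $R$ and $T$. On each $I'$, the equation for $\uu'-\uu$ is a fixed point problem for a contraction in a small ball of $\X(I')$. Its inhomogeneous term has norm at most $C(\delta'+\delta'')$, where $\delta''$ is the norm of $\uu'-\uu$ on the preceding intervals. Induction over the intervals gives the claim for small $\delta$.

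(ii) The Dirichlet problem for $\p_t^2u-\Delta u+au^5=0$ with initial value $\vv$ has a global solution $\uu^*\in C(\rr;\h)$ with $u^*\in L^5_{\rm loc}(\rr;L^{10})$, by \cite{BLP}. By \eqref{str} it belongs to $\X(I)$. For $|I|\le1$ we have $\|\uu^*\|_{\X(I)}\le C(R)$. This follows from Theorem \ref{ets} applied to $a^{1/4}u^*$ if $a>0$, and from \eqref{str} if $a=0$.

The function $\uu^*$ solves \eqref{mild} with data $(\vv,\zz^\ph)$, where $\ph=\gamma\dot u^*+f_1(u^*)-h$. By \eqref{growth}, \eqref{interp} and H\"older's inequality, $\|\ph\|_{L^1(I;L^2)}\le C(R)|I|^{(4-\rho)/5}$. So $\|\zz^\ph-\zz\|_{\X(I)}$ is small when $\tau$ is small, and (i) applies.
\end{proof}

\begin{lemma}\label{weak}
Let $\uu_n=[u_n,\p_tu_n]$ be solutions of \eqref{mild} with data $(\vv_n,\zz_n)$, bounded in $\X(I)$. Suppose that $\vv_n\wto\vv$, and that $\zz_n(t)\wto\zz(t)$ in $\h$ for every $t$, where $\zz\in\X(I)$. Then the data $(\vv,\zz)$ have a solution $\uu=[u,\p_tu]$. Moreover, $u_n\to u$ in $C(I;L^2)$ and $\uu_n(t)\wto\uu(t)$ for every $t$.
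\end{lemma}

\begin{proof}
Along a subsequence, $u_n\to u$ in $C(I;L^2)$, $\p_tu_n\wto\p_tu$ in $L^2(I\times D)$, and $f(u_n)\wto f(u)$ in $L^{6/5}(I\times D)$. The limit lies in $L^\infty H^1_0\cap L^4L^{12}$, so $f(u)\in L^1L^2$. We pass to the limit in each Fourier coefficient of \eqref{mild}, for every $t$. By \eqref{str}, the limit belongs to $\X(I)$, and it solves \eqref{mild}. By uniqueness the whole sequence converges.
\end{proof}

\subsection{The controlled equation}

For a solution of \eqref{control} we have $f(u)\in L^1L^2$. The linear energy identity and the chain rule therefore give \eqref{energy}. They also give
\be\label{LQ}
\frac{\mathrm d}{\mathrm dt}\LL+\alpha\LL+\Q=(\ph,\dot u+\alpha u),
\ee
where
\begin{align*}
\LL(\uu)&=\ees(\uu)+\alpha(u,\dot u)+\tfrac{\alpha\gamma}2\|u\|^2+C_0,\\
\Q(\uu)&=\big(\gamma-\tfrac{3\alpha}2\big)\|\dot u\|^2+\tfrac\alpha2\|\nabla u\|^2+\alpha\int_D\big(uf(u)-F(u)\big)\dd x\\
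&\qquad-\alpha^2(u,\dot u)-\tfrac{\alpha^2\gamma}2\|u\|^2-\alpha C_0 .
\end{align*}
By \eqref{growth} and \eqref{diss}, we can fix $\alpha>0$ small and $C_0$ large so that
$$
c|\uu|^2\le\LL(\uu)\le C(1+|\uu|^6),\qquad \Q(\uu)\ge-C .
$$
By \eqref{diss} and Fatou's lemma, both $\Q$ and $\LL-\frac12|\cdot|^2$ are sequentially weakly lower semicontinuous on $\h$.

\begin{proposition}\label{cauchy}
For $\vv\in\h$ and $\ph\in L^2(0,T;L^2)$, equation \eqref{control} has a unique solution in $\X_T$. On the set $|\vv|+\|\ph\|_{L^2(0,T;L^2)}\le R$ we have $\sup_t|S^\ph(t;\vv)|\le C(R)$, with a constant independent of $T$. On this set the solution map into $\X_T$ is bounded and Lipschitz, with constants depending only on $R$ and an upper bound for $T$.
\end{proposition}

\begin{proof}
By \eqref{LQ}, $\frac{\mathrm d}{\mathrm dt}\LL+\frac\alpha2\LL\le C(1+\|\ph\|^2)$. This gives the bound in $\h$ for as long as the solution exists. Since $\|\zz^\ph\|_{\X(I)}\le C|I|^{1/2}R$ for $|I|\le1$, Lemma \ref{stab}(ii) can be iterated with a step that depends only on $R$. This gives existence and the bound in $\X_T$. The Lipschitz property follows from that bound and Lemma \ref{stab}(i).
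\end{proof}

The proof of the next lemma is Ball's energy method \cite{Ball}.

\begin{lemma}\label{ac}
If $T_n\to\infty$ and the sequences $|\vv_n|$ and $J_{T_n}(\ph_n)$ are bounded, then the sequence $S^{\ph_n}(T_n;\vv_n)$ is relatively compact in $\h$.
\end{lemma}

\begin{proof}
Shift time so that the solutions $\uu_n$ are defined on $[-T_n,0]$. They are uniformly bounded in $\h$. Let $B$ be the compact operator in $L^2(D)$ with $Be_j=b_je_j$. We can write $\ph_n=B\psi_n$, where $\psi_n$, extended by zero, is bounded in $L^2(-\infty,0;L^2)$.

By Lemma \ref{weak} and a diagonal argument, we may assume that $\psi_n\wto\psi$ and that $\uu_n(t)\wto\uu(t)$ for every $t\le0$. Here $\uu$ solves \eqref{control} with $\ph=B\psi$. By \eqref{LQ}, for $0<T<T_n$,
$$
\LL(\uu_n(0))=e^{-\alpha T}\LL(\uu_n(-T))+\int_{-T}^0e^{\alpha t}\Big(\big(\psi_n,B(\dot u_n+\alpha u_n)\big)-\Q(\uu_n)\Big)\dd t .
$$
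Since $B$ is compact, $B(\dot u_n+\alpha u_n)$ converges strongly in $L^2(-T,0;L^2)$. We apply Fatou's lemma to $\Q(\uu_n)$ and compare with the same identity for $\uu$. This gives
$$
\limsup_{n\to\infty}\LL(\uu_n(0))\le\LL(\uu(0))+Ce^{-\alpha T}.
$$
Let $T\to\infty$. Since $\LL-\frac12|\cdot|^2$ is weakly lower semicontinuous, we get $\limsup|\uu_n(0)|\le|\uu(0)|$. So $\uu_n(0)\to\uu(0)$ strongly.
\end{proof}

\subsection{The stochastic equation}

\begin{lemma}\label{gauss}
Almost surely $Z\in\X_T$. The family $\sqrt\es Z$ satisfies the LDP in $\X_T$. Its rate function is $J_T(\ph)$ at $\zz^\ph$ and is infinite at all other points.
\end{lemma}

\begin{proof}
The process $\G(-t)Z(t)$ is a continuous martingale in $\h$, so $Z\in C([0,T];\h)$. The first component $Z_1(t,x)$ is a centred Gaussian variable with variance at most $T\sum_jb_j^2\lambda_j^{-1}e_j(x)^2$. Applying \eqref{str} to $\cos(\sqrt{\lambda_j}\,t)e_j$ gives $\|e_j\|_{12}^2\le C\lambda_j$. By Minkowski's inequality,
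$$
\e\|Z_1(t)\|_{12}^{12}\le C\Big(T\sum_jb_j^2\lambda_j^{-1}\|e_j\|_{12}^2\Big)^6\le C\Big(T\sum_jb_j^2\Big)^6 .
$$
So $Z$ is a centred Gaussian element of $\X_T$. Its Cameron--Martin space consists of the $\zz^\ph$ with $J_T(\ph)<\infty$, and the squared norm is $2J_T(\ph)$. It remains to apply (L3).
\end{proof}

\begin{proposition}\label{stoch}
Let $\es\in(0,1]$. For each $\vv\in\h$, equation \eqref{main} has a unique global solution, almost surely in $\X_T$ for all $T$. These solutions form a Markov process, which has at least one stationary measure. Every stationary measure satisfies
\be\label{tail}
\mu^\es\{|\uu|>R\}\le\exp\big((C-cR^2)/\es\big),\qquad R>0,
\ee
where $c,C>0$ do not depend on $\es$.
\end{proposition}

\begin{proof}
\step{Step 1: Existence of solutions.}
Fix a path with $Z\in\X_T$ for all $T$. Restarting \eqref{mild} at time $t_0$ replaces $Z$ by $Z(t)-\G(t-t_0)Z(t_0)$. The norm of this function in $\X([t_0,t_0+\tau])$ tends to zero with $\tau$, uniformly for $t_0\in[0,T]$. This follows from \eqref{str}, the compactness of $Z([0,T])$ in $\h$, and the absolute continuity of the integral. By Lemma \ref{stab} there is a unique maximal solution. It is adapted, and it can cease to exist only if $|\uu(t)|\to\infty$. Its norm in $\X_T$ is bounded in terms of $\sup_{[0,T]}|\uu|$ and the path of $Z$.

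Since $f(u)\in L^1L^2$ locally, It\^o's formula applies to the spectral truncations of the quadratic part of $\LL$ and passes to the limit. Up to the maximal time it gives
$$
\mathrm d\LL=\Big(-\alpha\LL-\Q+\frac\es2\sum_jb_j^2\Big)\dd t+\sqrt\es\,(\dot u+\alpha u,\mathrm d\mathcal W).
$$
The drift is at most $C_1-\alpha\LL$, and the quadratic variation grows at rate at most $\es C_2\LL$. Put $\kappa=\alpha/C_2$ and $Y=\exp(\kappa\LL/\es)$. The drift of $Y$ is at most
$$
\frac\kappa\es\Big(C_1-\frac\alpha2\LL\Big)Y\le-Y+e^{C_3/\es}.
$$
Stop the process when it leaves a ball, and let the radius tend to infinity. We find that the solution is global, that $\sup_{[0,T]}|\uu|$ is bounded in probability uniformly for bounded $\vv$, and that
\be\label{expm}
\e Y(\uu(t))\le e^{-t}Y(\vv)+e^{C_3/\es}.
\ee
The Markov property follows from uniqueness and continuous dependence on the data.

\step{Step 2: The tail estimate.}
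Let $\mu^\es$ be stationary. By \eqref{expm} and Jensen's inequality, for every $n$,
$$
\int(Y\wedge n)\dd\mu^\es\le\int\big(e^{-t}Y+e^{C_3/\es}\big)\wedge n\dd\mu^\es .
$$
Let $t\to\infty$ and then $n\to\infty$. We get $\int Y\dd\mu^\es\le e^{C_3/\es}$, and Chebyshev's inequality gives \eqref{tail}.

\step{Step 3: Existence of a stationary measure.}
We use the Krylov--Bogolyubov argument in the weak topology, as in \cite{MS}. Closed balls of $\h$ are compact in $\h^-=L^2\times H^{-1}$, and on them the topology of $\h^-$ is the weak topology of $\h$. Let $P_t$ be the Markov semigroup and let $\psi\in C_b(\h^-)$.

Suppose that $\vv_n\wto\vv$, and let $\Omega_n$ be the event $\{\sup_{s\le t}|S^\es(s;\vv_n)|\le R\}$. By Step 1 and Lemma \ref{weak},
$$
\mathbf 1_{\Omega_n}\big(\psi(S^\es(t;\vv_n))-\psi(S^\es(t;\vv))\big)\to0\qquad\text{almost surely.}
$$
Also $\sup_n\pp(\Omega_n^c)\to0$ as $R\to\infty$. So $P_t\psi$ is continuous on each ball of $\h$ in the topology of $\h^-$.

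By \eqref{expm}, the time averages of the laws of $S^\es(s;0)$ have bounded second moments in $\h$. A sequence of them therefore converges weakly on $\h^-$ to a measure $\mu$ carried by $\h$. The moment bound and the continuity just proved allow us to pass to the limit in the integrals of $P_t\psi$. Hence $\int P_t\psi\dd\mu=\int\psi\dd\mu$ for all such $\psi$, and $\mu$ is stationary.
\end{proof}

\end{document}
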